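\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\Ft}{\mathcal{F}_t}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of local well-posedness in Lorenz gauge]{A short proof of local
well-posedness for the space-time Monopole equation in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bournaveas and Candy \cite{BC12} showed that the space-time Monopole equation in the Lorenz
gauge is locally well-posed for data of any size in $H^s(\RR^2)$, $s>\frac14$. We give a short
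self-contained proof, in which the bilinear theory of the wave equation is replaced by the
Cauchy--Schwarz inequality and one change of variable along rays.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be the Lie algebra of a matrix Lie group, and give $\RR^{1+2}$ the metric
$\mathrm{diag}(-1,1,1)$. A $\fg$-valued connection $A=A_\alpha dx^\alpha$ and a Higgs field
$\phi:\RR^{1+2}\to\fg$ solve the space-time Monopole equation if
\begin{equation}\label{mono}
  F_A=\ast D_A\phi .
\end{equation}
Here $\ast$ is the Hodge star, and the curvature and covariant derivative have components
\[
  F_{\alpha\beta}=\p_\alpha A_\beta-\p_\beta A_\alpha+[A_\alpha,A_\beta],
  \qquad D_\alpha\phi=\p_\alpha\phi+[A_\alpha,\phi].
\]
The equation is due to Ward \cite{Ward}. It is an integrable reduction of the anti-self-dual
Yang--Mills equations, and this side of the subject is surveyed in \cite{DTU}.

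The Cauchy problem is determined only after a gauge has been fixed. In the Coulomb gauge,
Czubak \cite{Czubak} obtained local well-posedness for small data in $H^s$, $s>\frac14$.
Bournaveas and Candy \cite{BC12} found that null structure is also present in the Lorenz gauge
\begin{equation}\label{lorenz}
  \p^\alpha A_\alpha=0,
\end{equation}
and used it to treat large data with the same regularity. Tesfahun \cite{Tes} later came
arbitrarily close to the scaling exponent in Fourier--Lebesgue spaces; on the Sobolev scale his
result requires $s\geqslant\frac12$.

The proof in \cite{BC12} is an iteration in $X^{s,b}$ spaces. Its null form estimate is deduced
from the bilinear estimates of Foschi and Klainerman \cite{FK}, by transference and an argument
from \cite{DFS}, with separate treatments of low frequencies and of the two types of sign
interaction. The hardest step is thus contained in \cite{FK}, whose integrals over ellipses and
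hyperbolas are also the basis of \cite{Tes}. The purpose of this note is to prove the same
theorem directly. We quote no bilinear or Strichartz estimate and no abstract well-posedness
theorem, and a single computation covers all signs, all frequency sizes and all $s>\frac14$.

\begin{theorem}[Bournaveas--Candy]\label{main}
Let $s>\frac14$ and $\phi_0,a\in H^s(\RR^2)$. There is a time $T>0$, depending on the data only
through $\|\phi_0\|_{H^s}$ and $\|a\|_{H^s}$, for which \eqref{mono}, \eqref{lorenz} has a
solution $(\phi,A)\in C([-T,T],H^s)$ with $(\phi,A)(0)=(\phi_0,a)$. It is the only such
solution in the subspace $X^s([-T,T])$ defined in Section~\ref{sec:prelim}, and it depends
continuously on the data. If the data belong to $H^r$ for some $r\geqslant s$, then
$(\phi,A)\in C([-T,T],H^r)$ with the same $T$.
\end{theorem}

Our starting point is an idea of Klainerman and Machedon \cite{KM}. If one input frequency of a
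null form is written in polar coordinates, then the null symbol compensates for the Jacobian of
the map from the radial variable to the time frequency. The same cancellation underlies Tataru's
null frames \cite{Tataru}, and it appears for Dirac operators in \cite{BC16} in a form close to
the one used here. On its own it gives an $L^2_{t,x}$ estimate that costs half a derivative. The
remaining quarter of a derivative, which Zhou \cite{Zhou} gained for wave equations with null
forms, has to come from the distance between the output and the light cone.

Lower bounds for this distance in terms of angles are standard, see for example \cite{DFS}. What
shortens the proof is the choice of angle. We use the angle between the \emph{output} frequency
and the \emph{smaller input} frequency. This angle is constant along each ray, so it does not
interfere with the change of variable. It leaves only a weight on the unit circle, which is
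integrable exactly when $s>\frac14$.

The rest of the argument adapts familiar tools. We iterate in a space of superpositions of
modulated free waves, which amounts to taking the formula behind the transference principle as a
definition, and we estimate the Duhamel integral by the usual time cutoff. For both ideas see
\cite[Section 2.6]{Tao}.

\begin{remark}
For $\frac14<s\leqslant\frac12$ and data of large norm $M$, the proof gives
$T\gtrsim M^{-1/s}$, the power suggested by scaling. By the Cauchy--Schwarz inequality, our
uniqueness class contains the $X^{s,b}$ spaces with $b>\frac34$ that are used in \cite{BC12}.
The two constructions therefore give the same solution.
\end{remark}

\subsection*{Notation}
We fix $s>\frac14$ and set
\[
  \gamma=\max\{\tfrac12-s,\,0\},\qquad\text{so that}\qquad
  0\leqslant\gamma<\tfrac14,\qquad 0<\tfrac12-\gamma\leqslant s .
\]
The letter $r$ denotes an exponent $r\geqslant s$. Constants, including those implicit in
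$\lesssim$, depend only on $s$, $r$ and $\fg$. We put $\jb{x}=1+|x|$, so that
$\jb{x+y}\leqslant\jb{x}\jb{y}$. The Fourier transforms in $x$, in $t$ and in $(t,x)$ are written
$\widehat{\psi}$, $\Ft\psi$ and $\widetilde{\psi}$, with kernels $e^{-ix\cdot\xi}$ and
$e^{-it\tau}$, and $\|f\|_{H^r}=\|\jb{\xi}^r\widehat f\|_{L^2}$. We fix an inner product on
$\fg$ and allow functions to take values in $\fg_{\mathbb C}^4$, where $\fg_{\mathbb C}$ is the
complexification. Intervals are compact and have length in $(0,1]$.

\section{Preliminaries}\label{sec:prelim}

With the orientation $dt\wedge dx^1\wedge dx^2$, equation \eqref{mono} says that
$F_{01}=D_2\phi$, $F_{02}=-D_1\phi$ and $F_{12}=-D_0\phi$. In terms of $U=(A_0,A_1,A_2,\phi)$,
condition \eqref{lorenz} and these three equations are the four rows of the system
\begin{equation}\label{system}
  \p_tU=\Gamma(\nabla)U+N(U,U),
\end{equation}
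where
\[
  \Gamma(\xi)=\begin{pmatrix}
     0&\xi_1&\xi_2&0\\ \xi_1&0&0&\xi_2\\ \xi_2&0&0&-\xi_1\\ 0&\xi_2&-\xi_1&0
  \end{pmatrix},
  \qquad
  N(U,U)=\begin{pmatrix}
     0\\ {[A_2,\phi]+[A_1,A_0]}\\ {[\phi,A_1]+[A_2,A_0]}\\ {[A_2,A_1]+[\phi,A_0]}
  \end{pmatrix}.
\]
We let $N(u,v)$ be the \emph{symmetric} complex bilinear map on $\fg_{\mathbb C}^4$ with this
quadratic form.

The matrix $\Gamma(\xi)$ is symmetric and $\Gamma(\xi)^2=|\xi|^2\Id$. Hence for $\omega\in\Sp$
the matrix $P(\omega)=\frac12(\Id+\Gamma(\omega))$ is the orthogonal projection onto the fixed
space of $\Gamma(\omega)$, and $P(\omega)+P(-\omega)=\Id$. The free propagator
$S(t)=e^{t\Gamma(\nabla)}$ is unitary on every Sobolev space, and its symbol is
\begin{equation}\label{symbol}
  e^{it\Gamma(\xi)}=\sum_{\rho\omega=\xi}e^{it\rho}P(\omega).
\end{equation}
The sum runs over the two ways of writing $\xi\neq0$ as $\rho\omega$ with $\rho=\pm|\xi|$ and
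$\omega\in\Sp$.

For an interval $I$, let $X^r(I)$ consist of the functions of the form
\begin{equation}\label{rep}
  U(t)=\int_\RR e^{it\lambda}S(t)W(\lambda)\,d\lambda,\qquad t\in I,
\end{equation}
for which the norm
\[
  \|U\|_{X^r(I)}=\inf_W\int_\RR\jb{|I|\lambda}^{\gamma}\,\|W(\lambda)\|_{H^r}\,d\lambda
\]
is finite. The infimum is over all $W\in L^1(\RR,H^r)$ that satisfy \eqref{rep}. This space
embeds continuously in $C(I,H^r)$, and it is complete because it is the quotient of a weighted
$L^1$ space by a closed subspace. Its norm is invariant under time translation and does not
increase on restriction to a subinterval. Theorem~\ref{main} is contained in the following
statement.

\begin{theorem}\label{local}
For each $M>0$ there is $T=T(M)>0$ with the following property. If $f$ is $\fg^4$-valued and
$\|f\|_{H^s}\leqslant M$, then \eqref{system} has exactly one solution $U\in X^s([-T,T])$ with
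$U(0)=f$. This solution is $\fg^4$-valued, and the map $f\mapsto U$ is Lipschitz. If $f\in H^r$,
then $U\in C([-T,T],H^r)$.
\end{theorem}

Since $N$ is symmetric, we may always put the smaller frequency in its first argument. That is,
$N(f,f)=B(f,f)$, where
\[
  \widehat{B(f,g)}(\xi)=\frac1{2\pi^2}\int_{|\eta|\leqslant|\xi-\eta|}
     N\big(\widehat f(\eta),\widehat g(\xi-\eta)\big)\,d\eta .
\]
The right side is $O(\|f\|_{L^2}\|g\|_{L^2})$ uniformly in $\xi$, so $B$ is bounded from
$L^2\times L^2$ to $H^{-2}$. For $U,V\in C(I,L^2)$ and $t_0\in I$ we can therefore define
\[
  \Du_{t_0}(U,V)(t)=\int_{t_0}^tS(t-t')B\big(U(t'),V(t')\big)\,dt'\in C(I,H^{-2}),
\]
and $U$ solves \eqref{system} in the sense of distributions if and only if
$U=S(t-t_0)U(t_0)+\Du_{t_0}(U,U)$. In Section~\ref{sec:null} we prove that
\begin{align}
  \|S(t-t_0)f\|_{X^r(I)}&\leqslant C_r\|f\|_{H^r},\label{lin}\\
  \|\Du_{t_0}(U,V)\|_{X^r(I)}&\leqslant C_r|I|^{\frac12-\gamma}\,
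      \|U\|_{X^s(I)}\|V\|_{X^r(I)}.\label{bilin}
\end{align}

\begin{proof}[Proof of Theorem~\ref{local}, given \eqref{lin} and \eqref{bilin}]
Let $R=2C_sM$, and choose $I=[-T,T]$ so that $C_s|I|^{\frac12-\gamma}R\leqslant\frac14$. Then
$U\mapsto S(t)f+\Du_0(U,U)$ maps the closed ball of radius $R$ in $X^s(I)$ to itself, with
Lipschitz constant at most $\frac12$. Its fixed point is a solution, and the fixed points for two
data $f,g$ differ by at most $2C_s\|f-g\|_{H^s}$. The iterates starting from $0$ are
$\fg^4$-valued, hence so is their limit.

Suppose that $U,V\in X^s(I)$ are any two solutions with $U(t_0)=V(t_0)$. Then
\[
  U-V=\Du_{t_0}(U-V,U)+\Du_{t_0}(V,U-V).
\]
By \eqref{bilin}, $U=V$ on every interval $J\subset I$ that contains $t_0$ and satisfies
$C_s|J|^{\frac12-\gamma}(\|U\|_{X^s(I)}+\|V\|_{X^s(I)})\leqslant\frac12$. Starting from $t_0=0$,
finitely many such steps cover $I$. This proves uniqueness.

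Finally, let $U$ be the solution and suppose that $U(t_0)\in H^r$. Take $J\subset I$ with
$t_0\in J$ and $\max\{C_s,C_r\}|J|^{\frac12-\gamma}R\leqslant\frac12$. The affine map
$V\mapsto S(t-t_0)U(t_0)+\Du_{t_0}(U,V)$ is a contraction both on $X^s(J)$ and on the smaller
space $X^r(J)$. Its only fixed point in $X^s(J)$ is $U$, so $U\in X^r(J)\subset C(J,H^r)$. Again
finitely many steps cover $I$.
\end{proof}

The only property of $N$ needed for \eqref{bilin} is the null structure discovered in
\cite{BC12}. It can be read off from \eqref{system} without changing the unknowns.

\begin{lemma}\label{null}
For $\omega,\omega'\in\Sp$ and $u,v\in\fg_{\mathbb C}^4$,
\[
  \big|N\big(P(\omega)u,P(\omega')v\big)\big|\lesssim|\omega-\omega'|\,|u|\,|v| .
\]
\end{lemma}

\begin{proof}
Write $\omega=(p,q)$, and let $w=(A_0,A_1,A_2,\phi)$ lie in the range of $P(\omega)$. The middle
rows of $w=\Gamma(\omega)w$ are $A_1=pA_0+q\phi$ and $A_2=qA_0-p\phi$. With $Z=[A_0,\phi]$ this
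gives
\[
  N(w,w)=\big(0,\ qZ-qZ,\ -pZ+pZ,\ (p^2+q^2)Z-Z\big)=0 .
\]
By polarisation, $N(P(\omega)u,P(\omega)v)=0$ for all $u$ and $v$. The lemma follows because
$P(\omega')-P(\omega)=\frac12\Gamma(\omega'-\omega)$.
\end{proof}

\section{Null-form estimates}\label{sec:null}

It remains to establish the following.

\begin{theorem}\label{estimates}
For each $r\geqslant s$, the estimates \eqref{lin} and \eqref{bilin} hold with a constant $C_r$
that is independent of the interval $I$ and of $t_0\in I$.
\end{theorem}

We first consider the interaction of two free waves,
\[
  Q(f,g)(t)=S(-t)B\big(S(t)f,S(t)g\big).
\]
This is a bounded continuous function from $\RR$ to $H^{-2}$, and in particular a tempered
distribution on $\RR^{1+2}$.

\begin{theorem}\label{free}
For $f\in H^s$ and $g\in H^r$,
\[
  \big\|\jb{\tau}^{-\gamma}\Ft Q(f,g)\big\|_{L^2_\tau H^r}\lesssim\|f\|_{H^s}\|g\|_{H^r}.
\]
\end{theorem}

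\begin{proof}
Write the three frequencies in signed polar coordinates,
\[
  \xi=\rho_0\omega_0,\qquad\eta=\rho_1\omega_1,\qquad\xi-\eta=\rho_2\omega_2,
\]
with $\rho_j\in\RR$ and $\omega_j\in\Sp$, and set $\Phi=\rho_1+\rho_2-\rho_0$. By \eqref{symbol},
$Q(f,g)$ is a constant multiple of a sum of eight terms, one for each choice of the signs of the
$\rho_j$. We fix the signs, which play no further role, and consider the corresponding term
\[
  \widehat Q(t,\xi)=\int_{|\eta|\leqslant|\xi-\eta|}e^{it\Phi}P(\omega_0)
    N\big(P(\omega_1)\widehat f(\eta),P(\omega_2)\widehat g(\xi-\eta)\big)\,d\eta .
\]
Let $\psi$ be a Schwartz function on $\RR^{1+2}$, and put
$h(\tau,\xi)=\jb{\tau}^{\gamma}\jb{\xi}^{-r}|\widetilde\psi(\tau,\xi)|$. By duality it is enough
to bound the pairing $(Q,\psi)$ by $C\|f\|_{H^s}\|g\|_{H^r}\|h\|_{L^2}$. Integrating in $t$ first
and applying Lemma~\ref{null}, we find
\begin{equation}\label{pairing}
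  |(Q,\psi)|\lesssim\iint_{|\eta|\leqslant|\xi-\eta|}
    \frac{\jb{\xi}^r}{\jb{\Phi}^{\gamma}}\,|\omega_1-\omega_2|\,h(\Phi,\xi)\,
    |\widehat f(\eta)|\,|\widehat g(\xi-\eta)|\,d\eta\,d\xi .
\end{equation}

We need two identities, both of which come from the law of cosines,
\[
  \rho_2^2=|\rho_0\omega_0-\rho_1\omega_1|^2
          =(\rho_0-\rho_1)^2+\rho_0\rho_1|\omega_0-\omega_1|^2 .
\]
Factoring the difference of squares gives
\begin{equation}\label{size}
  \rho_0\rho_1|\omega_0-\omega_1|^2=(\rho_0-\rho_1+\rho_2)\,\Phi .
\end{equation}
Differentiating in $\rho_1$, with $\xi$ and $\omega_1\neq\pm\omega_0$ fixed, gives
$\rho_2\,\p_{\rho_1}\rho_2=-\omega_1\cdot\rho_2\omega_2$, and hence
\begin{equation}\label{jacobian}
  \frac{\p\Phi}{\p\rho_1}=1-\omega_1\cdot\omega_2=\frac12|\omega_1-\omega_2|^2>0 .
\end{equation}

On the domain of integration we have $|\rho_1|\leqslant|\rho_2|$ and
$|\rho_0|\leqslant2|\rho_2|$. Thus \eqref{size} yields
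$|\rho_0\rho_1||\omega_0-\omega_1|^2\leqslant4|\rho_2||\Phi|$, while trivially
$|\rho_1||\omega_0-\omega_1|^2\leqslant4|\rho_2|$. Adding these two inequalities,
\[
  \jb{\xi}\,|\eta|\,|\omega_0-\omega_1|^2\leqslant4\jb{\xi-\eta}\jb{\Phi}.
\]
Since $r\geqslant\gamma$, $\jb{\xi}\leqslant2\jb{\xi-\eta}$ and
$|\eta|^{\frac12-\gamma}\leqslant\jb{\eta}^s$, it follows that
\[
  \frac{\jb{\xi}^r}{\jb{\Phi}^\gamma}
  \lesssim\frac{\jb{\xi}^{r-\gamma}\jb{\xi-\eta}^{\gamma}}
               {|\eta|^{\gamma}|\omega_0-\omega_1|^{2\gamma}}
  \lesssim\frac{\jb{\eta}^s\jb{\xi-\eta}^r}{|\eta|^{\frac12}|\omega_0-\omega_1|^{2\gamma}} .
\]
We insert this in \eqref{pairing} and apply the Cauchy--Schwarz inequality in $(\xi,\eta)$. As
$d\eta/|\eta|=d\rho_1\,d\omega_1$, with $\rho_1$ ranging over a half-line, the result is
\[
  |(Q,\psi)|^2\lesssim\|f\|_{H^s}^2\|g\|_{H^r}^2
  \int_{\RR^2}\int_{\Sp}\bigg(\int h(\Phi,\xi)^2\,|\omega_1-\omega_2|^2\,d\rho_1\bigg)
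     \frac{d\omega_1}{|\omega_0-\omega_1|^{4\gamma}}\,d\xi .
\]
By \eqref{jacobian} and the substitution $\tau=\Phi$, the innermost integral is at most
$2\int_\RR h(\tau,\xi)^2\,d\tau$. This bound does not depend on $\omega_1$, and
$\int_{\Sp}|\omega_0-\omega_1|^{-4\gamma}\,d\omega_1$ is a finite constant because $4\gamma<1$.
The triple integral is therefore $O(\|h\|_{L^2}^2)$, as required.
\end{proof}

Theorem~\ref{estimates} now follows by superposition.

\begin{proof}[Proof of Theorem~\ref{estimates}]
By translation we may take $t_0=0$. Let $\delta=|I|$, so that $I\subset[-\delta,\delta]$. Fix a
Schwartz function $m$ with $\int e^{it\lambda}m(\lambda)\,d\lambda=1$ for $|t|\leqslant1$. Then
\begin{equation}\label{one}
  1=\int_\RR e^{it\lambda}\,\delta\,m(\delta\lambda)\,d\lambda,\qquad t\in I.
\end{equation}
Hence $S(t)f$ has the form \eqref{rep} with $W(\lambda)=\delta\,m(\delta\lambda)f$, which proves
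\eqref{lin}.

For \eqref{bilin}, let $W_1$ and $W_2$ represent $U$ and $V$ as in \eqref{rep}, and use that
formula to extend $U$ and $V$ to all $t\in\RR$. Set
\[
  L=\int_\RR\jb{\delta\lambda}^\gamma\|W_1(\lambda)\|_{H^s}\,d\lambda
    \int_\RR\jb{\delta\mu}^\gamma\|W_2(\mu)\|_{H^r}\,d\mu ,
\]
which we may assume to be finite. We have $\Du_0(U,V)(t)=S(t)\int_0^tG(t')\,dt'$, where
\[
  G(t)=S(-t)B\big(U(t),V(t)\big)
      =\iint e^{it(\lambda+\mu)}\,Q\big(W_1(\lambda),W_2(\mu)\big)(t)\,d\lambda\,d\mu .
\]
The factor $e^{it(\lambda+\mu)}$ translates the time frequency by $\lambda+\mu$, and since
$\delta\leqslant1$,
\[
  \delta\jb{\tau-\lambda-\mu}\leqslant\jb{\delta\tau}\jb{\delta\lambda}\jb{\delta\mu}.
\]
Theorem~\ref{free} and Minkowski's inequality therefore give
\begin{equation}\label{G}
  \big\|\jb{\delta\tau}^{-\gamma}\Ft G\big\|_{L^2_\tau H^r}\lesssim\delta^{-\gamma}L .
\end{equation}

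Next we integrate in time, using the formula
\[
  \int_0^tG(t')\,dt'=\frac1{2\pi}\int_\RR\frac{e^{it\tau}-1}{i\tau}\,\Ft G(\tau)\,d\tau .
\]
To justify it, note that the right side converges absolutely in $H^r$ by \eqref{G}, and that both
sides are continuous in $t$, vanish at $t=0$ and have distributional derivative $G$. For $t\in I$,
\eqref{one} shows that
\[
  \frac{e^{it\tau}-1}{i\tau}=\int_\RR e^{it\lambda}K(\lambda,\tau)\,d\lambda,
  \qquad
  K(\lambda,\tau)=\delta\,\frac{m(\delta\lambda-\delta\tau)-m(\delta\lambda)}{i\tau}.
\]
Moreover
\[
  \int_\RR\jb{\delta\lambda}^\gamma|K(\lambda,\tau)|\,d\lambda
  =\delta\int_\RR\jb{\lambda}^\gamma\,
     \frac{|m(\lambda-\delta\tau)-m(\lambda)|}{|\delta\tau|}\,d\lambda
  \lesssim\delta\jb{\delta\tau}^{\gamma-1},
\]
by the mean value theorem when $|\delta\tau|\leqslant1$ and by the triangle inequality otherwise.
Thus $\Du_0(U,V)$ has the form \eqref{rep} with
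$W(\lambda)=\frac1{2\pi}\int K(\lambda,\tau)\Ft G(\tau)\,d\tau$, and
\begin{align*}
  \|\Du_0(U,V)\|_{X^r(I)}
  &\lesssim\delta\int_\RR\jb{\delta\tau}^{\gamma-1}\|\Ft G(\tau)\|_{H^r}\,d\tau\\
  &\leqslant\delta\,\big\|\jb{\delta\tau}^{2\gamma-1}\big\|_{L^2_\tau}
     \big\|\jb{\delta\tau}^{-\gamma}\Ft G\big\|_{L^2_\tau H^r}
   \lesssim\delta^{\frac12-\gamma}L .
\end{align*}
The last step uses \eqref{G} and, once more, $4\gamma<1$. Taking the infimum over $W_1$ and $W_2$
gives \eqref{bilin}. This completes the proof of Theorem~\ref{estimates}, and with it the proofs
of Theorems~\ref{local} and~\ref{main}.
\end{proof}

\end{document}
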